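# A short proof of the existence of nanopterons in diatomic FPUT lattices with small mass ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoffman and Wright proved that the monatomic FPUT solitary wave persists as a nanopteron in the diatomic lattice, for mass ratios in an open set accumulating at zero. We give a short, elementary proof. The singular linear problem is solved by an explicit formula, and its solution operator is small enough that all nonlocal terms in the singular equation are perturbations. The proof also gives an explicit set of mass ratios, of density one at zero, and an expansion of the localized part to all orders.

## 1. Introduction

### The equations

Consider the lattice
$$m_j\ddot y_j=(r_j+r_j^2)-(r_{j-1}+r_{j-1}^2),\qquad r_j=y_{j+1}-y_j,$$
with $m_j=1$ for odd $j$ and $m_j=\mu$ for even $j$. As in [HW], put
$$Af=\tfrac12\big(f(\cdot+1)+f(\cdot-1)\big),\qquad \delta f=\tfrac12\big(f(\cdot+1)-f(\cdot-1)\big),$$
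and use the variables $\rho_1=\delta y$ and $\rho_2=y-Ay$ at the even sites. Define
$$Q(\rho,\tilde\rho)=(\rho_1\tilde\rho_1+\rho_2\tilde\rho_2,\ \rho_1\tilde\rho_2+\rho_2\tilde\rho_1),\qquad N(\rho)=\rho+Q(\rho,\rho).$$
The springs to the left and right of a light particle have tensions $N_1+N_2$ and $N_1-N_2$. So light particles have acceleration $-2N_2/\mu$, and heavy ones have acceleration $2(\delta N_1+AN_2)$. With
$$\kappa=2/c^2,\qquad \lambda=\kappa/\mu,\qquad B(f,g)=\kappa(\delta f+Ag),$$
the equations for a traveling wave $\rho(j-ct)$ are
$$\rho_1''=\delta BN(\rho),\qquad \rho_2''+\lambda N_2(\rho)+ABN(\rho)=0. \tag{1}$$
This is the traveling wave form of [HW, (1.5)].

Apart from textbook analysis, we quote only the following result about the monatomic lattice.

**The monatomic wave** (Friesecke and Pego [FP]). *Write $c^2=2(1+\nu^2/3)$. For small $\nu>0$ there is a smooth, even, positive solution $\sigma=\sigma_c$ of*
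$$\sigma''=\kappa\delta^2(\sigma+\sigma^2).$$
*For some $\beta=\beta(c)>0$, the function $\sigma$ and each of its derivatives are $O(e^{-\beta|x|})$. As $\nu\to0$, the profile $\phi_\nu(x)=\nu^{-2}\sigma(x/\nu)$ converges in $H^1(\mathbb R)$, hence uniformly, to $\phi(x)=\frac12\operatorname{sech}^2(x/2)$.*

### The result

Put
$$q=1+2\sigma,\qquad \Theta=\int_0^\infty(\sqrt q-1)\,dx>0 .$$

**Theorem.** *There is $c_1>\sqrt2$ such that, whenever $\sqrt2<|c|\le c_1$, there are $b,\mu_*>0$ with the following property. For every $\mu$ in*
$$M_c=\Big\{\mu\in(0,\mu_*):\ \big|\sin\big(\Theta\sqrt{\kappa/\mu}\,\big)\big|>\mu^{1/4}\Big\},$$
*system (1) has a smooth solution*
$$\rho=(\sigma,0)+\Upsilon+\Phi .$$
*Here $\Phi$ is a periodic solution of (1) with frequency $\sqrt{\kappa/\mu}+O(\mu^{1/2})$, and for all integers $s,m\ge0$,*
$$|\Upsilon^{(s)}(x)|\le C_s\,\mu\,e^{-b|x|},\qquad |\Phi^{(s)}(x)|\le C_{s,m}\,\mu^m .$$
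*More precisely, there are functions $\Upsilon_1,\Upsilon_2,\dots:\mathbb R\to\mathbb R^2$, independent of $\mu$, such that*
$$\Big|\partial_x^s\Big(\Upsilon-\sum_{j=1}^m\mu^j\Upsilon_j\Big)\Big|\le C_{s,m}\,\mu^{m+1}e^{-b|x|}. \tag{2}$$
*The constants do not depend on $\mu$.*

The set $M_c$ is open and has density one at $0$, so in particular $0\in\overline{M_c}$. Indeed, an excluded value of $y=\Theta\sqrt{\kappa/\mu}$ lies within $O(j^{-1/2})$ of some $j\pi$, and there $|d\mu/dy|=O(j^{-3})$. Summing over $j$ shows that $(0,\epsilon)\setminus M_c$ has measure $O(\epsilon^{5/4})$.

### Previous work and what is new

Hoffman and Wright [HW, Theorems 1.2 and 8.2] proved the existence statement for an open set of mass ratios accumulating at $0$, defined through the phase of a Jost solution. Our theorem contains their Theorem 1.2. Section 4 recovers the local uniqueness and refined bounds of their technical version. The explicit set of density one and the expansion (2) are additions. As in [HW], the possibility $\Phi=0$ is not excluded.

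I know of no other proof of their theorem. Formal asymptotics for small mass ratio are in [VSWP, L]. Related constructions treat the long wave limit [FW, FH2], the equal mass limit [FH1] and mass-in-mass lattices [F1]. See [F2] for a recent account.

The main difficulty in [HW] is the second equation of (1). In our normalization, their bound on its linear solution operator is $O(1)$ [HW, Lemma 7.5]. This is not enough to treat the nonlocal term $ABN$ as a perturbation. They therefore keep nonlocal terms in the operator, construct Jost solutions of its adjoint, and study these in the semiclassical limit.

We instead change the operator by a bounded term that makes it exactly solvable. Solving for the localized part and the ripple amplitude together then gives a bound $O(\mu^{1/8})$, so every bounded term is a perturbation. This removes the nonlocal Jost solutions, the coercive estimates, the adjoint solvability condition, the oscillatory integral estimates and the preliminary diagonalization.

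Several ingredients are borrowed. The ansatz "solitary wave + localized remainder + exact periodic wave" is Beale's [B]. Contraction in a weaker norm is used in [HW], and the interpolation between decay rates in (4) appears for another purpose in [HW, Appendix C]. Lemmas 1 and 3 are versions of [HW, Proposition 3.1 and Theorem 5.1]. We prove them directly, using the rescaling of [FP] for the first. The exactly solvable operator comes from the Liouville–Green approximation [O, Chapter 6].

## 2. Three lemmas

Let $X_d$ be the space of continuous functions on $\mathbb R$ with
$$\|f\|_d=\sup_x e^{d|x|}|f(x)|<\infty .$$
Let $X_d^\infty$ consist of the smooth functions whose derivatives of all orders $s\ge0$ lie in $X_d$. Since $\kappa<1$, we can fix $b>0$ with
$$b\le\beta/4,\qquad \kappa e^{2b}<1 .$$
Throughout, $d\in\{b/2,\,b\}$. Constants may depend on $c$, but not on $\mu$ or on the frequency $\omega$ introduced below. A pair of functions is *symmetric* if the first is even and the second is odd. The maps $Q$ and $N$ preserve symmetry, and $B$ sends symmetric pairs to odd functions.

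Define
$$\Lambda f(x)=\tfrac12\int_{x-1}^{x+1}f,\qquad Jh(x)=\int_{-\infty}^xh .$$
The operators $A,\delta,\Lambda$ are bounded on $X_d$, with $\|\Lambda\|\le e^d$. The operator $J$ maps odd functions in $X_d$ boundedly to even functions in $X_d$. We have
$$(\Lambda f)'=\delta f,\qquad J\delta=\Lambda,\qquad (\Lambda Jh)''=\delta h .$$
Integrating the equation for $\sigma$ twice gives $\sigma=\kappa\Lambda^2(\sigma+\sigma^2)$.

**Lemma 1 (heavy particles).** *If $c_1$ is close enough to $\sqrt2$, then $H\xi=\xi-\kappa\Lambda^2(q\xi)$ is invertible on the even functions in $X_d$. Its inverse preserves membership in $X_d^\infty$.*

*Proof.* Write $H\xi=(1-\kappa\Lambda^2)\xi-2\kappa\Lambda^2(\sigma\xi)$. The first operator is invertible by a Neumann series. The second gains a derivative and extra exponential decay, so it is compact by the Arzelà–Ascoli theorem. By the Fredholm alternative, it suffices to show that $H$ has no even null vector in $L^2$.

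The Fourier symbol of $\Lambda$ is $\sin k/k$. Hence $H\xi=0$ says that $u(x)=\xi(x/\nu)$ satisfies
$$u-2G_\nu(\phi_\nu u)=0,$$
where $G_\nu$ is the Fourier multiplier with symbol
$$\frac{\nu^2}{(1+\nu^2/3)(\nu k/\sin\nu k)^2-1}.$$
As $\nu\to0$, this symbol tends to $3/(1+k^2)$ locally uniformly. It lies between $0$ and $3/(1+k^2)$, because $t^2/\sin^2t\ge1+t^2/3$. So the convergence is uniform, and $1-2G_\nu\phi_\nu$ converges in operator norm on $L^2$ to
$$1-6(1-\partial^2)^{-1}\phi .$$
This limit is the identity plus a compact operator. Its null vectors are the $H^2$ solutions of $u''=u-6\phi u$. One is the odd function $\phi'$. Any other has zero Wronskian with $\phi'$ and is a multiple of it. Thus the limit is invertible on even functions, and so is $1-2G_\nu\phi_\nu$ for small $\nu$.

The last claim follows by repeatedly differentiating $\xi=H\xi+\kappa\Lambda^2(q\xi)$. ∎

From now on $c$ is fixed. Put $\alpha=q^{-1/4}$ and $V=\alpha''/\alpha\in X_\beta$, and define
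$$L=\partial^2+\omega^2q-V .$$
The next lemma is the key step.

**Lemma 2 (light particles).** *Let $\omega\ge1$ and $\sin\omega\Theta\ne0$. For each odd $h\in X_d$ there is a unique pair $\Gamma h=(\eta,a)$, with $\eta\in X_d\cap C^2$ odd and $a\in\mathbb R$, such that*
$$L(\eta+a\sin\omega x)=h .$$
*It satisfies*
$$\|\eta\|_d+|a|\le\frac{C\,\omega^{-3/4}}{|\sin\omega\Theta|}\,\|h\|_d. \tag{3}$$

*Proof.* Let $S(x)=\int_0^x\sqrt q-\Theta$. Since $\alpha^2S'=1$, direct differentiation gives $L(\alpha e^{\pm i\omega S})=0$. For $x\ge0$ put
$$\zeta(x)=\alpha(x)\sin\omega S(x),\qquad w(x)=\frac{\alpha(x)}\omega\int_x^\infty\sin\big(\omega S(y)-\omega S(x)\big)\,\alpha(y)h(y)\,dy .$$
Then $L\zeta=0$, $Lw=h$, and $|w(x)|\le C\omega^{-1}e^{-dx}\|h\|_d$. Both $S(x)-x$ and $\alpha(x)-1$ are $O(e^{-\beta x})$, so
$$|\zeta(x)-\sin\omega x|\le C\min(1,\omega e^{-\beta x})\le C(\omega e^{-\beta x})^{1/4}\le C\omega^{1/4}e^{-dx}. \tag{4}$$
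Since $\zeta(0)=-\alpha(0)\sin\omega\Theta\ne0$, we may set
$$a=-w(0)/\zeta(0),\qquad \eta=w+a(\zeta-\sin\omega x).$$
The function $\eta+a\sin\omega x=w+a\zeta$ solves the equation on $x\ge0$ and vanishes at $0$. As $L$ has even coefficients and $h$ is odd, its odd extension is a $C^2$ solution on $\mathbb R$. The bound on $w$ and (4) give (3).

For uniqueness, suppose $h=0$. Then $\eta+a\sin\omega x-a\zeta$ is a linear combination of $\alpha e^{\pm i\omega S}$ that tends to $0$ at $+\infty$, so it vanishes. Evaluating at $0$ gives $a=0$, and then $\eta=0$. ∎

**Lemma 3 (periodic waves).** *There is $a_0>0$ such that, for small $\mu$ and $|a|\le a_0$, system (1) has a smooth symmetric solution $p_a$ of period $2\pi/\omega_a$, with*
$$|\omega_a^2-\lambda|\le C,\qquad |p_a^{(s)}(x)|\le C_s|a|\mu^{-s/2}\quad(s\ge0). \tag{5}$$
*Moreover, $e_a(x)=p_a(x)-(0,a\sin\omega_0x)$ satisfies*
$$|e_a(x)-e_{\tilde a}(x)|\le C(\mu+|a|+|\tilde a|)(1+|x|)\,|a-\tilde a| . \tag{6}$$

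*Proof.* We seek $p_a(x)=aP(kx)$, where
$$k=\sqrt{\lambda+\tau},\qquad P=(0,\sin)+k^{-2}\Psi .$$
The unknowns are $\tau\in\mathbb R$ and a symmetric $2\pi$-periodic pair $\Psi$, with $\Psi_1$ of mean zero and $\Psi_2$ orthogonal to $\sin$. Let $A_k,\delta_k,B_k$ be $A,\delta,B$ with shifts by $\pm k$ in place of $\pm1$. Put $W=B_k(P+aQ(P,P))$. Then (1) holds provided that
$$\begin{aligned}\Psi_1''&=\delta_kW,\\ \Psi_2''+\Psi_2-\tau\sin&=\tau k^{-2}\Psi_2-2a\lambda k^{-2}\Psi_1P_2-A_kW .\end{aligned}\tag{7}$$

The right side is a symmetric pair whose first component has mean zero. The left side is a linear operator in $(\Psi,\tau)$ that contains no parameters. It has a bounded inverse from continuous pairs of this kind into $C^2\times\mathbb R$, with $\tau$ determined by the coefficient of $\sin$. Applying this inverse turns (7) into a fixed point equation in $C^1\times\mathbb R$.

The value of the fixed point map at $(\Psi,\tau)=0$ has norm at most some $C_0$, uniformly for small $\mu$ and $|a|\le1$. On the ball of radius $2C_0$ we have
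$$k^{-2}=O(\mu),\qquad \lambda k^{-2}=O(1),\qquad dk/d\tau=O(\mu^{1/2}).$$
Also, $\|f(\cdot+k)-f(\cdot+\tilde k)\|_{C^0}\le|k-\tilde k|\,\|f\|_{C^1}$. So the right side of (7), measured in $C^0$, has Lipschitz constant $O(\mu^{1/2}+|a|)$ in $(\Psi,\tau)$ and $O(1)$ in $a$.

For small $\mu$ and $a_0$ the map is therefore a $\frac12$-contraction of this ball. Its fixed point is bounded and Lipschitz in $a$, uniformly in $\mu$. Differentiating (7) repeatedly gives $\|\Psi\|_{C^s}\le C_s$, and (5) follows.

Finally, write $e_a=a\hat e_a$, where $\hat e_a(x)=P_a(\omega_ax)-(0,\sin\omega_0x)$ and $P_a,\omega_a$ are the values of $P,k$ at the fixed point. Then $|\hat e_0|\le C\mu$ and $|\hat e_a-\hat e_{\tilde a}|\le C(1+|x|)|a-\tilde a|$. This gives (6). ∎

From now on, take $\omega=\omega_0$ and let $\mu\in M_c$, with $\mu_*$ small. By (5), $\omega=\sqrt\lambda+O(\mu^{1/2})$, so $|\sin\omega\Theta|\ge\frac12\mu^{1/4}$. Thus (3) becomes
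$$\|\Gamma\|\le C\mu^{1/8}. \tag{8}$$

## 3. Proof of the theorem

### Step 1. A fixed point equation

We seek
$$\rho=(\sigma,0)+\Upsilon+p_a,$$
with $\Upsilon=(\xi,\eta)\in X_b\times X_b$ symmetric. The unknown is $z=(\xi,\eta,a)$. Put $(f,g)=N(\rho)-N(p_a)$. Expanding gives
$$\begin{aligned}(f,g)&=(\sigma+\sigma^2+q\xi,\ \ q\eta+2a\sigma\sin\omega x)+n,\\ n&=2\sigma e_a+Q(\Upsilon+2p_a,\Upsilon).\end{aligned}\tag{9}$$
In particular $f,g\in X_b$.

Subtract the equations for $p_a$ from those for $\rho$, and integrate the first one twice. This shows that (1) is equivalent to $E_1=E_2=0$, where
$$E_1=\sigma+\xi-\Lambda JB(f,g),\qquad E_2=\eta''+\lambda g+AB(f,g).$$
We have $\sigma=\kappa\Lambda^2(\sigma+\sigma^2)$ and
$$L(\eta+a\sin\omega x)=\eta''+\omega^2(g-n_2)-V\cdot(\eta+a\sin\omega x).$$
Therefore $E_1=H\xi-R_1$ and $E_2=L(\eta+a\sin\omega x)-R_2$, with
$$\begin{aligned}R_1&=\kappa\Lambda JA(q\eta+2a\sigma\sin\omega x)+\Lambda JBn,\\ R_2&=(\omega^2-\lambda)g-\omega^2n_2-V\cdot(\eta+a\sin\omega x)-AB(f,g).\end{aligned}$$
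The pair $(R_1,R_2)$ is symmetric, lies in $X_b\times X_b$, and involves no derivatives of $\Upsilon$. By Lemmas 1 and 2, system (1) is equivalent to
$$z=Tz:=(H^{-1}R_1,\ \Gamma R_2).$$

We use the norms
$$\|z\|_d=\theta\|\xi\|_d+\|\eta\|_d+|a| .$$
Here $\theta\in(0,1]$ is fixed, independently of $\mu$, so that for both values of $d$,
$$\theta\,\big\|H^{-1}\kappa\Lambda JA(q\eta+2a\sigma\sin\omega x)\big\|_d\le\tfrac14(\|\eta\|_d+|a|). \tag{10}$$

### Step 2. Approximate fixed points

When $a=0$,
$$\begin{aligned}E_1&=H\xi-\kappa\Lambda JA(q\eta)-\Lambda JBQ(\Upsilon,\Upsilon),\\ \mu E_2&=\kappa q\eta+2\kappa\xi\eta+\mu\big[\eta''+ABN((\sigma,0)+\Upsilon)\big].\end{aligned}$$
Insert the formal series $\Upsilon=\sum_{j\ge1}\mu^j\Upsilon_j$, with $\Upsilon_j=(\xi_j,\eta_j)$. There are no terms of order $\mu^0$.

The coefficient of $\mu^j$ in $\mu E_2$ is $\kappa q\eta_j$ plus an odd function determined by $\Upsilon_1,\dots,\Upsilon_{j-1}$. The coefficient of $\mu^j$ in $E_1$ is $H\xi_j$ plus an even function determined by these and $\eta_j$. Since $q\ge1$ and $H$ is invertible, we can make both vanish by choosing first $\eta_j$ and then $\xi_j$. By induction, the $\Upsilon_j$ are symmetric, have components in $X_b^\infty$, and do not depend on $\mu$.

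Let $z_m=\big(\sum_{j=1}^m\mu^j\Upsilon_j,\ 0\big)$. Then $E_1(z_m)$ and $\mu E_2(z_m)$ are polynomials in $\mu$ with coefficients in $X_b$, and both are divisible by $\mu^{m+1}$. Since
$$z_m-Tz_m=\big(H^{-1}E_1(z_m),\ \Gamma E_2(z_m)\big),$$
the bound (8) gives
$$\|z_m-Tz_m\|_b\le C_m\,\mu^{m+1/8}. \tag{11}$$

### Step 3. Contraction

The number $\|z_1\|_b/\mu$ does not depend on $\mu$. Fix any $K>4\|z_1\|_b/\mu$, and let
$$\mathcal B=\{z:\ \|z\|_b\le K\mu\}.$$
Constants may now depend on $K$. We claim that, for small $\mu_*$ and $z,\tilde z\in\mathcal B$,
$$\|Tz-T\tilde z\|_d\le\tfrac12\|z-\tilde z\|_d\qquad\text{if } d=b/2,\ \text{ or if } d=b \text{ and }\tilde a=0. \tag{12}$$

To prove this, write
$$n(z)-n(\tilde z)=2\sigma(e_a-e_{\tilde a})+Q(\Upsilon+\tilde\Upsilon+2p_a,\ \Upsilon-\tilde\Upsilon)+2Q(p_a-p_{\tilde a},\ \tilde\Upsilon).$$
By (5) and (6), the first two terms have $X_d$ norm at most $C\mu\|z-\tilde z\|_d$. The third obeys the same bound, because $|\tilde\Upsilon|\le C\mu e^{-b|x|}$ and:

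- if $d=b/2$, then (6) gives $|p_a-p_{\tilde a}|\le C(1+|x|)|a-\tilde a|$, and the spare decay absorbs the factor $1+|x|$;
- if $\tilde a=0$, then (5) gives $|p_a-p_{\tilde a}|=|p_a|\le C|a|$.

So in both cases $n$ has Lipschitz constant $O(\mu)$. Since $\omega^2=O(\mu^{-1})$ and $\omega^2-\lambda=O(1)$, the map $R_2$ has Lipschitz constant $O(1)$. By (8) and (10), $T$ has Lipschitz constant at most $\frac14+C\mu+C\mu^{1/8}$. This proves (12).

For $z\in\mathcal B$, apply (12) with $\tilde z=z_1$, and then (11). For small $\mu_*$,
$$\|Tz\|_b\le\tfrac12\|z-z_1\|_b+\|Tz_1\|_b\le\tfrac12K\mu+\tfrac32\|z_1\|_b+C\mu^{9/8}\le K\mu .$$
Thus $T$ maps $\mathcal B$ into itself. The set $\mathcal B$ is complete in the norm $\|\cdot\|_{b/2}$, since its defining bound survives pointwise limits. By (12), $T$ has a unique fixed point $z=(\Upsilon,a)$ in $\mathcal B$. This gives a $C^2$ solution of (1), with $\Phi=p_a$.

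### Step 4. Estimates to all orders

Fix $m\ge1$. For $\mu$ below a threshold depending on $m$, we have $z_m\in\mathcal B$. Then (12) gives
$$\|z-z_m\|_b\le\tfrac12\|z-z_m\|_b+\|Tz_m-z_m\|_b .$$
By (11),
$$\Big\|\Upsilon-\sum_{j=1}^m\mu^j\Upsilon_j\Big\|_b+|a|\le C_m\mu^m . \tag{13}$$
Since $\|z\|_b\le K\mu$, enlarging $C_m$ makes this valid on all of $M_c$. Together with (5), it proves every claim about $\Phi$.

It remains to estimate the derivatives of $\Upsilon$. The Landau–Kolmogorov inequality, applied on unit intervals, gives
$$\|h^{(s)}\|_b^2\le C_s\|h\|_b\big(\|h\|_b+\|h^{(2s)}\|_b\big). \tag{14}$$
The equations
$$\xi''=\delta B(f,g)-\sigma'',\qquad \eta''=-\lambda g-AB(f,g)$$
bound $\|\Upsilon''\|_b$, and then (14) bounds $\|\Upsilon'\|_b$. Differentiate these equations repeatedly, using (5) and (9). This shows that $\Upsilon$ is smooth and that $\|\Upsilon^{(s)}\|_b\le C_s\mu^{-\ell_s}$ for some exponents $\ell_s\ge0$.

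Now apply (13) and (14) to $h=\Upsilon-\sum_{j=1}^{m'}\mu^j\Upsilon_j$. We obtain
$$\|h^{(s)}\|_b\le C_{s,m'}\,\mu^{(m'-\ell_{2s})/2}.$$
Take $m'\ge2m+2+\ell_{2s}$. The terms $\mu^j\Upsilon_j^{(s)}$ with $m<j\le m'$ are $O(\mu^{m+1})$ in $X_b$, so (2) follows. The case $m=0$ is the stated bound on $\Upsilon^{(s)}$. ∎

## 4. Comparison with the technical statement in [HW]

Theorem 8.2 of [HW] includes local uniqueness and two refined bounds. Both follow from the proof above.

**Uniqueness.** Step 3 shows that $(\Upsilon,a)$ is unique in a ball of radius $K\mu$, where $K$ can be arbitrarily large if $\mu_*$ is small enough. The uniqueness set in [HW] has diameter $O(\mu^2)$.

**Refined bounds.** Hoffman and Wright use the variables $h=(\rho_1+\mu A\delta\rho_2,\ \rho_2)$, in which the linearization at $\mu=0$ is diagonal. They compare the localized part of $h$ with a profile $\boldsymbol\sigma_{c,\mu}$. This profile is smooth in $\mu$ and solves the system with the term $c^2\mu h_2''$ deleted.

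The deleted term is of order $\mu^2$ and occurs only in the second equation. So the Taylor series of $\boldsymbol\sigma_{c,\mu}$ agrees with our series for $(\sigma,0)+\Upsilon$, written in these variables, through order $\mu^2$ in the first component and order $\mu$ in the second. By (2), the differences are $O(\mu^3)$ and $O(\mu^2)$ in exponentially weighted Sobolev norms of every order. These are their bounds.

## References

[B] J. T. Beale, *Exact solitary water waves with capillary ripples at infinity*, Comm. Pure Appl. Math. 44 (1991), 211–257.

[F1] T. E. Faver, *Small mass nanopteron traveling waves in mass-in-mass lattices with cubic FPUT potential*, arXiv:1910.12313.

[F2] T. E. Faver, *Phase-shifted nanopteron solutions to a singularly perturbed Korteweg–de Vries equation*, arXiv:2608.19097.

[FH1] T. E. Faver and H. J. Hupkes, *Micropteron traveling waves in diatomic Fermi-Pasta-Ulam-Tsingou lattices under the equal mass limit*, arXiv:1909.00770.

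[FH2] T. E. Faver and H. J. Hupkes, *Mass and spring dimer Fermi-Pasta-Ulam-Tsingou nanopterons with exponentially small, nonvanishing ripples*, arXiv:2207.05121.

[FW] T. E. Faver and J. D. Wright, *Exact diatomic Fermi-Pasta-Ulam-Tsingou solitary waves with optical band ripples at infinity*, SIAM J. Math. Anal. 50 (2018); arXiv:1511.00942.

[FP] G. Friesecke and R. L. Pego, *Solitary waves on FPU lattices: I. Qualitative properties, renormalization and continuum limit*, Nonlinearity 12 (1999), 1601–1627.

[HW] A. Hoffman and J. D. Wright, *Nanopteron solutions of diatomic Fermi-Pasta-Ulam-Tsingou lattices with small mass-ratio*, Physica D 358 (2017); arXiv:1703.00026. Numbering follows the arXiv version.

[L] C. J. Lustri, *Nanoptera and Stokes curves in the 2-periodic Fermi-Pasta-Ulam-Tsingou equation*, arXiv:1905.07092.

[O] F. W. J. Olver, *Asymptotics and Special Functions*, Academic Press, 1974.

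[VSWP] A. Vainchtein, Y. Starosvetsky, J. D. Wright and R. Perline, *Solitary waves in diatomic chains*, Phys. Rev. E 93 (2016), 042210.
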